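\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\sva}{\mathrm a}
\newcommand{\svb}{\mathrm b}
\newcommand{\svc}{\mathrm c}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title{Schur Functions and Cauchy Identities on Algebraic Curves}
\author{Claude}
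\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify pairs of commuting transfer operators of the free fermionic six vertex model, with any number of rows and arbitrary inhomogeneous weights, under a full rank assumption. Every such pair comes from a plane curve $P=0$ with two sequences of points. It gives rise to supersymmetric Schur functions that satisfy the Cauchy identity
\[
\sum_\lambda s_\lambda(x/y)\,\widehat s_\lambda(z/w)=\prod_{i,j}\frac{P(y_i,z_j)P(x_i,w_j)}{P(x_i,z_j)P(y_i,w_j)}
\]
under an explicit convergence condition. The classical, factorial and free fermionic Schur functions belong to $P=1-xz$. When the curve is smooth, the weights are theta functions. For these weights we prove a more general Cauchy identity on every compact Riemann surface, and we obtain determinantal Schur measures in every genus.
\end{abstract}

\maketitle
\tableofcontents

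\section{Introduction}

The \emph{Cauchy identity} $\sum_\lambda s_\lambda(x)s_\lambda(z)=\prod_{i,j}(1-x_iz_j)^{-1}$ underlies much of the theory of Schur functions. It says that they are orthonormal, it is the character of Howe duality, and it normalizes the Schur measures \cite{Ok01}.

The identity has survived a long chain of deformations. Berele and Regev \cite{BR87} proved it for the \emph{supersymmetric Schur functions}, and Molev \cite{Mol09} for the \emph{double} and \emph{dual Schur functions}. Aggarwal, Borodin, Petrov and Wheeler \cite{ABPW} obtained inhomogeneous versions from the free fermionic six vertex model. Naprienko \cite{Nap} used the same model to unify these families. His \emph{free fermionic Schur functions} depend on two sequences of parameters $a,b$ and satisfy
\begin{equation}\label{eq:nap}
\sum_\lambda s_{\lambda;a,b}(x/y)\,\widehat s_{\lambda;a,b}(z/w)=\prod_{i,j}\frac{(1+y_iz_j)(1+x_iw_j)}{(1-x_iz_j)(1-y_iw_j)},
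\end{equation}
where the dual functions are obtained by exchanging the two sequences. See \cite{BHS} for a Fock space treatment and further references.

In all these results the right side is built from the polynomial $1-xz$, and the lattice weights, where they appear, are written down in advance. Which free fermionic models have symmetric partition functions, and which Cauchy identities do they satisfy? We answer both questions.

Call a stack of $r$ infinite rows with arbitrary free fermionic weights a \emph{strip} of width $r$. We assume no periodicity and no dependence on a spectral parameter. Take two strips of widths $r$ and $s$ that satisfy a full rank condition. Suppose that their transfer operators commute, or that the first strip and the dual of the second satisfy the skew Cauchy identity. We show that the pair is then generated, by an explicit recursion, from a determinantal curve $P(u,v)=0$ of bidegree $(s,r)$ and two sequences of points $a_k,b_k$ on it (Theorem~\ref{thm:class}). Each strip is a member of a supersymmetric family, and
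\begin{equation}\label{eq:main}
\sum_\lambda s_\lambda(x/y)\,\widehat s_\lambda(z/w)=\prod_{i,j}\frac{P(y_i,z_j)P(x_i,w_j)}{P(x_i,z_j)P(y_i,w_j)}
\end{equation}
whenever two explicit remainders tend to zero (Theorem~\ref{thm:cauchy}). We point out four features.
\begin{enumerate}
\item The right side depends only on the curve, and not on the two sequences.
\item Up to the signs of $y$ and $w$, identity \eqref{eq:nap} is the case $P=1-uv$. Its parameters are the points $(a_k,1/a_k)$ and $(1/b_k,b_k)$ of this hyperbola.
\item Every irreducible polynomial that involves both variables and does not vanish at the origin occurs, with convergence near the origin (Corollary~\ref{cor:every}).
\item Singular and nonreduced curves are allowed. Every strip belongs to a pair with a nonreduced curve (Example~\ref{ex:any}).
\end{enumerate}

When the curve is smooth, we solve the recursion in theta functions (Theorem~\ref{thm:smooth}). The resulting weights make sense one row at a time on any compact Riemann surface $X$. They define Schur functions whose variables are points of $X$, and these satisfy
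\begin{equation}\label{eq:theta}
\sum_\lambda s^t_\lambda(x/y)\,\widehat s^{\,t}_\lambda(z/w)=\frac{\theta(t)\,\theta(t+\delta+\delta')}{\theta(t+\delta)\,\theta(t+\delta')}\prod_{i,j}\frac{E(y_i,z_j)E(x_i,w_j)}{E(x_i,z_j)E(y_i,w_j)}
\end{equation}
(Theorem~\ref{thm:theta}). Here $E$ is the prime form, $\delta=\sum(x_i-y_i)$ and $\delta'=\sum(w_j-z_j)$. For suitably ordered real points of an M-curve, all terms are nonnegative and define a determinantal point process (Corollary~\ref{cor:measure}). We do not prove that positive weights force an M-curve. Also, our classification concerns transfer operators, which do not determine the individual weights inside a strip.

Our approach replaces the Yang--Baxter equation by three linear relations for a matrix $D_k(u,v)$ that changes from column to column. Commutativity forces these relations. They keep $\det D_k$ constant, and they make the Cauchy sum telescope.

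Several ingredients have a long history. Commuting difference operators were related to curves by Krichever \cite{Kr78} and by van Moerbeke and Mumford \cite{vMM}. The idea of extracting a determinantal curve from two commuting operators with finite rank couplings is due to Liv\v sic, see \cite{Vin}, and Theorem~\ref{thm:class} is a result of that type. Theta functions entered the inhomogeneous free fermionic model in the work of Korepanov \cite{Kor}. Our theta weights should be regarded as the six vertex form of Fock's dimer weights \cite{Fock,BCT}, which invert the spectral transform of periodic dimer models \cite{KO}. Exact formulas for finite graphs with these weights are given in \cite{BT,BBG,Tau}. The sections $f_k,g_k$ below are of Krichever--Novikov type \cite{KN}; compare the residue formulas in \cite{BG}. Spiridonov \cite{Spi} used Fay's identity to telescope a one-dimensional sum. Our Giambelli formulas extend that of Moens and Van der Jeugt \cite{MJ}. To our knowledge, the Schur functions defined here, the identities \eqref{eq:main} and \eqref{eq:theta}, and the classification for nonperiodic strips are new.

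\section{Preliminaries}

\subsection{Partitions and minors}
We follow \cite{Mac} and write $\lambda=(p_1,\dots,p_d\,|\,q_1,\dots,q_d)$ in Frobenius notation. The set $\{\lambda_i-i+1\}$ is obtained from $\Z_{\le0}$ by removing the points $-q_j$ and adding the points $p_i+1$. A sum $\sum_\lambda$ always means the limit of the sums over $\lambda\subseteq(l^m)$ as $l,m\to\infty$.

Let $\Phi$ be an upper triangular $\Z\times\Z$ matrix with nonzero diagonal entries. For large $m$ put
\begin{equation}\label{eq:minor}
s_{\lambda/\mu}[\Phi]=\frac{\det(\Phi_{\mu_i-i+1,\,\lambda_j-j+1})_{1\le i,j\le m}}{\Phi_{00}\Phi_{-1,-1}\cdots\Phi_{1-m,1-m}}.
\end{equation}
This does not depend on $m$, and it does not change when $\Phi$ is rescaled. Denote by $\Phi_-,\Phi_{-+},\Phi_+$ the blocks of $\Phi$ for the splitting $\Z=\Z_{\le0}\sqcup\Z_{>0}$. Row reduction turns the rows $k\le0$ of $\Phi$ into $(1\,|\,H)$, and Laplace expansion gives
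\begin{equation}\label{eq:giambelli}
s_\lambda[\Phi]=\det\bigl((-1)^{q_j}H_{-q_j,\,p_i+1}\bigr)_{1\le i,j\le d},\qquad H=\Phi_-^{-1}\Phi_{-+}.
\end{equation}

\begin{lemma}\label{lem:sum}
Let $A,A'$ be invertible matrices, $F_k,F'_k$ column vectors and $G_k,G'_k$ row vectors. Suppose that
\begin{equation}\label{eq:hooks}
\begin{aligned}
s_\lambda&=\det\bigl((-1)^{q_j+1}G_{-q_j}A^{-1}F_{p_i+1}\bigr),\\
\widehat s_\lambda&=\det\bigl((-1)^{q_j+1}G'_{p_i+1}(A')^{-1}F'_{-q_j}\bigr),
\end{aligned}
\end{equation}
and that $F_kG'_k=\Sigma_{k-1}-\Sigma_k$ and $F'_kG_k=\Sigma'_{k-1}-\Sigma'_k$ for all $k$. Then
\[
\sum_{\lambda\subseteq(l^m)}s_\lambda\widehat s_\lambda=\frac1{\det A\,\det A'}\det\begin{pmatrix}A&\Sigma_0-\Sigma_l\\ \Sigma'_0-\Sigma'_{-m}&A'\end{pmatrix}.
\]
\end{lemma}
\begin{proof}
Put
\begin{equation}\label{eq:fgbold}
\mathbf g_k=(-G_k,0),\ \ \mathbf f_k=\binom0{F'_k}\quad(k\le0),\qquad
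\mathbf g_k=(0,G'_k),\ \ \mathbf f_k=\binom{F_k}0\quad(k>0),
\end{equation}
and $\mathsf L_{kk'}=\mathbf g_k\diag(A,A')^{-1}\mathbf f_{k'}$ for $-m<k,k'\le l$. The principal minor of $\mathsf L$ on the set $\{-q_j\}\cup\{p_i+1\}$ is $s_\lambda\widehat s_\lambda$. Principal minors on sets not of this form vanish. Hence the sum is
\[
\det(1+\mathsf L)=\det\Bigl(1+\diag(A,A')^{-1}\sum_k\mathbf f_k\mathbf g_k\Bigr),
\]
and the inner sum telescopes.
\end{proof}

\subsection{Theta functions}\label{sec:prelimtheta}
The facts in this subsection are classical \cite{Fay,Mum} and are used only in Section~\ref{sec:surface}. Let $X$ be a compact connected Riemann surface of genus $g$ with a canonical homology basis and theta function $\theta$. Points of $X$ carry lifts to the universal cover, on which we fix a coordinate. A divisor of degree zero stands for its Abel image in $\C^g$. The prime form $E(\rho,\sigma)=-E(\sigma,\rho)$ is holomorphic. It vanishes, simply, exactly when $\rho$ and $\sigma$ coincide in $X$, and $\partial_\rho E=1$ on the diagonal. For $g=0$ we take $\theta=1$ and $E(\rho,\sigma)=\rho-\sigma$, in a coordinate that is finite at all marked points. The Szeg\H o kernel is
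\[
S^t(\rho,\sigma)=\frac{\theta(t+\rho-\sigma)}{\theta(t)E(\rho,\sigma)}.
\]
\begin{enumerate}
\item[(T1)] The functions $\rho\mapsto\theta(t+\rho-\sigma)/E(\rho,\sigma)$ are meromorphic sections of a line bundle $\cL_t$ of degree $g-1$ that does not depend on $\sigma$. Every line bundle of this degree is some $\cL_t$. The product $\cL_t\otimes\cL_{-t}$ is the canonical bundle, and $H^0(\cL_t)=0$ if and only if $\theta(t)\ne0$.
\item[(T2)] Multiplication by $E(\cdot,a)/E(\cdot,b)$ takes meromorphic sections of $\cL_{t+a-b}$ to those of $\cL_t$. If a meromorphic function has poles $x_i$ and zeros $y_i$, their lifts can be chosen so that $\sum(x_i-y_i)=0$. The function is then a constant multiple of $\prod_iE(\cdot,y_i)/E(\cdot,x_i)$.
\item[(T3)] Fay's identity holds:
\[
\det\bigl(S^t(\rho_i,\sigma_j)\bigr)_{1\le i,j\le n}=\frac{\theta\bigl(t+\sum_i(\rho_i-\sigma_i)\bigr)}{\theta(t)}\,\frac{\prod_{i<j}E(\rho_i,\rho_j)E(\sigma_j,\sigma_i)}{\prod_{i,j}E(\rho_i,\sigma_j)}.
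\]
\end{enumerate}

\section{The six vertex model}

\subsection{Transfer operators}
Paths move down and to the right, and each edge carries at most one path. The vertex types are $\sva_1$ (empty), $\sva_2$ (all four edges occupied), $\svb_1$ (top to bottom), $\svb_2$ (left to right), $\svc_1$ (top to right) and $\svc_2$ (left to bottom). A \emph{strip of width $r$} has $r$ rows and columns indexed by $\Z$. Each vertex has its own six complex weights, subject only to
\[
\sva_1\sva_2+\svb_1\svb_2=\svc_1\svc_2,\qquad \sva_1\svb_2\svc_1\svc_2\ne0.
\]
We divide the weights of each vertex by $\sva_1$.

Let $T_{kl}$ be the partition function of a single path that enters at the top of column $k$ and leaves at the bottom of column $l$. By the LGV lemma for the free fermionic six vertex model \cite[Proposition A.2]{Nap}, the partition function of paths entering at $k_1<\dots<k_m$ and leaving at $l_1<\dots<l_m$ is $\det(T_{k_il_j})$. So the transfer operators of two strips commute for every finite number of paths exactly when their one-path matrices commute. When the diagonal of $T$ does not vanish, $s_{\lambda/\mu}[T]$ is the normalized partition function with boundary $\mu$ on top and $\lambda$ at the bottom.

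For $k<l$ we have $T_{kl}=c_kJ_{k+1}\cdots J_{l-1}e_l$. Here the row vector $c_k\in\C^r$ records how the path leaves column $k$, the matrix $J_j$ how it crosses column $j$, and the column vector $e_l$ how it enters column $l$. Both vectors are nonzero, since $\svc_1\svc_2\ne0$. Each $J_j$ is triangular with the weights $\svb_2$ on its diagonal. It is thus invertible, and we may absorb these matrices into the vectors:
\begin{equation}\label{eq:width}
T_{kk}=d_k,\qquad T_{kl}=c_ke_l\quad(k<l),\qquad T_{kl}=0\quad(k>l).
\end{equation}
A matrix together with a presentation \eqref{eq:width} by vectors in $\C^r$ is called an \emph{operator of width $r$}.

\subsection{The dual model}
The \emph{dual} of $T$ is the lower triangular matrix with entries
\[
\widehat T_{kk}=\widehat d_k:=d_k-c_ke_k,\qquad \widehat T_{kl}=-c_ke_l\quad(k>l).
\]
A \emph{dual strip} is the mirror image of a strip, so that its paths move down and to the left. Its one-path matrix has the form $\widehat T$ for an operator $T$ of the same width. We also use the reflected operator $T^\vee_{kl}=\widehat T_{1-k,1-l}$, which has the data
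\begin{equation}\label{eq:reflect}
d^\vee_k=\widehat d_{1-k},\qquad c^\vee_k=-c_{1-k},\qquad e^\vee_k=e_{1-k}.
\end{equation}

\subsection{The Yang--Baxter relations}
Let $T,T'$ be operators of widths $r,s\ge1$. Primes mark the data of $T'$. Put
\[
\bc_k=(c_k,-c'_k),\qquad \be_k=\binom{e_k}{e'_k},\qquad a_k=(\widehat d_k,\widehat d'_k),\qquad b_k=(d_k,d'_k).
\]
The pair is \emph{nondegenerate} if, as $k$ runs over any half-line of $\Z$, the vectors $\bc_k$ span $\C^{r+s}$ and so do the vectors $\be_k$. This excludes trivial commuting pairs such as $T=T'$. The pair is \emph{integrable} if there are matrices
\[
D_k(u,v)=\begin{pmatrix}v-M&-B_k\\-C_k&u-N\end{pmatrix},\qquad k\in\Z,
\]
with $M$ of size $r$ and $N$ of size $s$, and with $M,N,B_k,C_k$ independent of $u,v$, such that
\begin{equation}\label{eq:Y}
D_k=D_{k-1}+\begin{pmatrix}0&e_kc'_k\\e'_kc_k&0\end{pmatrix},\qquad D_{k-1}(b_k)\,\be_k=0,\qquad \bc_k\,D_k(b_k)=0.
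\end{equation}

\begin{lemma}\label{lem:linalg}
Let $c_k,\tilde c_k$ be row vectors and $e_k,\tilde e_k$ column vectors of the same size. Suppose that the $c_k$ and the $e_k$ span on every half-line. If $c_k\tilde e_l=\tilde c_ke_l$ for all $k<l$, or for all $k>l$, then there is a matrix $Y$ with $\tilde e_k=Ye_k$ and $\tilde c_k=c_kY$ for all $k$.
\end{lemma}
\begin{proof}
By reflection it is enough to treat $k<l$. Fix $m$, choose a basis among the $c_k$ with $k\le m$, and define $Y$ by $c_kY=\tilde c_k$ on this basis. Then $\tilde e_l=Ye_l$ for all $l>m$. Since the $e_l$ span on every half-line, $Y$ does not depend on $m$. Finally $(\tilde c_k-c_kY)e_l=0$ for all $l>k$, so $\tilde c_k=c_kY$.
\end{proof}

\begin{theorem}[Classification]\label{thm:class}\leavevmode
\begin{enumerate}
\item An integrable pair commutes. The polynomial $P(u,v)=\det D_k(u,v)$ does not depend on $k$, and it vanishes at all the points $a_k,b_k$.
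\item A nondegenerate pair with $TT'=T'T$ is integrable.
\item A nondegenerate pair with $T\widehat{T'}=\widehat{T'}T$, all entries being convergent series, is integrable.
\end{enumerate}
\end{theorem}
The hypothesis of (3) is the one-path case of the skew Cauchy identity for a strip and a dual strip carrying finitely many paths. We call the closure of $P=0$ in $\PP^1\times\PP^1$ the \emph{spectral curve}.

\begin{proof}
If the first relation in \eqref{eq:Y} holds, then for $k<l$
\begin{equation}\label{eq:comm}
\begin{aligned}
(TT'-T'T)_{kl}&=(d'_l-d'_k)c_ke_l-(d_l-d_k)c'_ke'_l+\sum_{k<j<l}(c_ke_jc'_je'_l-c'_ke'_jc_je_l)\\
&=\bc_k\bigl(D_{l-1}(b_l)-D_k(b_k)\bigr)\be_l.
\end{aligned}
\end{equation}

(1) Commutativity follows from \eqref{eq:comm}. The last two relations in \eqref{eq:Y} can be written as
\begin{equation}\label{eq:null}
D_{k-1}\be_k=\binom{(v-d'_k)e_k}{(u-d_k)e'_k},\qquad \bc_kD_k=\bigl((v-d'_k)c_k,\,-(u-d_k)c'_k\bigr).
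\end{equation}
Combined with the first relation, they give
\begin{equation}\label{eq:YB}
D_{k-1}\left(1+\frac{\be_k\,(c_k,0)}{u-d_k}\right)=\left(1+\frac1{u-d_k}\binom{e_k}0\bc_k\right)D_k.
\end{equation}
Both brackets have determinant $(u-\widehat d_k)/(u-d_k)$, so $\det D_{k-1}=\det D_k$.

Since $b_k-a_k=(c_ke_k,c'_ke'_k)$, the first relation in \eqref{eq:Y} implies
\begin{equation}\label{eq:ab}
\bc_kD_{k-1}(a_k)=\bc_kD_k(b_k),\qquad D_k(a_k)\be_k=D_{k-1}(b_k)\be_k.
\end{equation}
So $\be_k$ is a null vector of $D_{k-1}(b_k)$ and of $D_k(a_k)$. Here and below we take the vectors in \eqref{eq:width} to be nonzero, as they are for strips. Hence $P(a_k)=P(b_k)=0$.

(2) Define $D^0_k$ by the first relation in \eqref{eq:Y} and $D^0_0=\diag(v,u)$. By \eqref{eq:comm}, Lemma~\ref{lem:linalg} applies to $\bc_k$, $\be_l$, $\tilde\bc_k=\bc_kD^0_k(b_k)$ and $\tilde\be_l=D^0_{l-1}(b_l)\be_l$. Then $D_k=D^0_k-Y$ satisfies \eqref{eq:Y}.

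(3) The series for the entries of $T\widehat{T'}$ and $\widehat{T'}T$ have tails $-\sum_jc_ke_jc'_je'_l$ and $-\sum_jc'_ke'_jc_je_l$. Since the outer vectors span, the series
\[
B_k=\sum_{j>k}e_jc'_j,\qquad C_k=-\sum_{j\le k}e'_jc_j
\]
converge. They satisfy the first relation in \eqref{eq:Y}. The $(k,l)$ entry of $T\widehat{T'}=\widehat{T'}T$ reads
\begin{align*}
c_k(d'_le_l-B_{l-1}e'_l)&=(d'_kc_k+c'_kC_k)e_l&&(k<l),\\
(d_kc'_k+c_kB_k)e'_l&=c'_k(d_le'_l-C_{l-1}e_l)&&(k>l).
\end{align*}
By Lemma~\ref{lem:linalg} there are matrices $M,N$ such that the four brackets are $Me_l$, $c_kM$, $c'_kN$ and $Ne'_l$. These equalities are the components of the last two relations in \eqref{eq:Y}.
\end{proof}

\begin{remark}
By \eqref{eq:ab}, the integrable pairs are exactly those produced by the following recursion. Start with any $D_0$. Given $D_{k-1}$, choose points $a_k,b_k$ of the curve and vectors with
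\[
D_{k-1}(b_k)\be_k=0,\qquad \bc_kD_{k-1}(a_k)=0,\qquad (c_ke_k,c'_ke'_k)=b_k-a_k.
\]
Then define $D_k$ by \eqref{eq:Y}. For $a_k\ne b_k$ the first two conditions already make $(c_ke_k,c'_ke'_k)$ a multiple of $b_k-a_k$, so the third one only asks that this multiple be $1$. To the left of column $0$ one uses $D_k(a_k)\be_k=0$ and $\bc_kD_k(b_k)=0$ instead.
\end{remark}

\begin{example}
Let $T$ come from a strip whose weights have period $n$, and suppose that its vectors $c_k$ and $e_k$ span. Then $e_{k+n}=Je_k$ and $c_{k+n}=c_kJ^{-1}$ for an invertible matrix $J$. Let $Z$ be the shift matrix and let $\kappa\ne0$ not be an eigenvalue of $J$. The operator $T'=(1-\kappa Z^n)^{-1}$ has width $n$ and commutes with $T$. The span of the $\be_k$ on a half-line is invariant under $\diag(J,\kappa)$, so it is the whole space, and the same holds for the $\bc_k$. Thus the pair is integrable. Here $v$ encodes the Bloch multiplier, as for the spectral curves of periodic dimer models \cite{KO}.
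\end{example}

\section{Schur functions of a plane curve}\label{sec:plane}

\subsection{Definition and properties}
Let $T$ be an operator of width $r$. For $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$ put $\phi(u)=\prod_i(u-y_i)/(u-x_i)$. We define the \emph{Schur functions} and the \emph{dual Schur functions} of $T$ by
\[
s_{\lambda/\mu;T}(x/y)=s_{\lambda/\mu}[\phi(T)],\qquad \widehat s_{\lambda;T}(z/w)=(-1)^{|\lambda|}s_{\lambda';T^\vee}(w/z).
\]
They are rational and \emph{supersymmetric}: they are symmetric in $x$ and in $y$ separately, and a pair $x_n=y_n$ cancels. The branching rule is the Cauchy--Binet formula. If all $d_k\ne0$, then at $y_i=0$ and $x_i=\infty$ we recover the partition function of $n$ copies of the strip.

The following functions replace the shifted powers. Put
\[
L_k(u)=1+\frac{e_kc_k}{u-d_k},\qquad\text{so that}\qquad L_k(u)^{-1}=1-\frac{e_kc_k}{u-\widehat d_k}.
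\]
Define $\Lambda_k$ for all $k\in\Z$ by $\Lambda_0=1$ and $\Lambda_k=\Lambda_{k-1}L_k$, and let
\begin{equation}\label{eq:FG}
F_k(u)=\frac{\Lambda_{k-1}e_k}{u-d_k}=\frac{\Lambda_ke_k}{u-\widehat d_k},\qquad
G_k(u)=\frac{c_k\Lambda_k^{-1}}{u-d_k}=\frac{c_k\Lambda_{k-1}^{-1}}{u-\widehat d_k}.
\end{equation}
Then
\begin{equation}\label{eq:steps}
\Lambda_k-\Lambda_{k-1}=F_kc_k,\qquad \Lambda_{k-1}^{-1}-\Lambda_k^{-1}=e_kG_k.
\end{equation}
It follows by multiplication that $((u-T)^{-1})_{kl}=G_k(u)F_l(u)$ for $k<l$. In particular, each factor $(T-y_i)/(T-x_i)$ again has width $r$.

\begin{example}\label{ex:any}
Let $T$ be arbitrary, and let $\kappa$ differ from all $d_k,\widehat d_k$. Take $T'=(\kappa-T)^{-1}$, with $c'_k=G_k(\kappa)$ and $e'_k=F_k(\kappa)$. By \eqref{eq:FG} and \eqref{eq:steps}, the relations \eqref{eq:Y} hold with
\[
M=0,\qquad N=\kappa,\qquad B_k=\Lambda_k(\kappa)^{-1},\qquad C_k=-\Lambda_k(\kappa).
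\]
So every strip belongs to an integrable pair with $P=(1+(u-\kappa)v)^r$.
\end{example}

Write $F_k(x)$ for the column formed by $F_k(x_1),\dots,F_k(x_n)$, and $G_k(y)$ for the row formed by $G_k(y_1),\dots,G_k(y_n)$. Let $\Gamma$ be the inverse of the matrix $(1/(x_i-y_j))$. Bordering this matrix by one row and one column and evaluating both Cauchy determinants, we get
\begin{equation}\label{eq:border}
\sum_{i,j}\frac{\Gamma_{ji}}{(\alpha-y_j)(x_i-\beta)}=\frac{1-\phi(\beta)/\phi(\alpha)}{\alpha-\beta}.
\end{equation}

\begin{proposition}[Giambelli formula]\label{prop:hook}
For any operators $T,T'$ of widths $r,s$, the functions $s_{\lambda;T}(x/y)$ and $\widehat s_{\lambda;T'}(z/w)$ are given by \eqref{eq:hooks}, with the vectors $F_k(x)$, $G_k(y)$, $F'_k(w)$, $G'_k(z)$ and the block matrices
\[
A=\Bigl(\frac{1_r}{x_i-y_j}\Bigr),\qquad A'=\Bigl(\frac{1_s}{w_i-z_j}\Bigr).
\]
\end{proposition}
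\begin{proof}
By \eqref{eq:steps}, for $k\le0<l$ we have
\[
(u-d_k)G_k=c_k+\sum_{k<j\le0}c_ke_jG_j,\qquad (u-d_l)F_l=e_l+\sum_{0<j<l}F_jc_je_l.
\]
Hence the matrix $(y-T_-)^{-1}T_{-+}(x-T_+)^{-1}$ has entries $G_k(y)F_l(x)$.

Let $\alpha$ be left multiplication by $T_-$ and $\beta$ right multiplication by $T_+$. Expanding $\phi$ in partial fractions, we find $\phi(T)_{-+}=\frac{\phi(\alpha)-\phi(\beta)}{\alpha-\beta}\,T_{-+}$. By \eqref{eq:border}, the matrix $H=\phi(T_-)^{-1}\phi(T)_{-+}$ has entries
\[
H_{kl}=-\sum_{i,j}\Gamma_{ji}G_k(y_j)F_l(x_i).
\]
Now \eqref{eq:giambelli} gives the first formula.

By \eqref{eq:reflect} and \eqref{eq:FG}, reflection replaces $\Lambda_k,F_k,G_k$ by $\Lambda_{-k},F_{1-k},-G_{1-k}$. The second formula follows from the first, because $\lambda'=(q\,|\,p)$ and $|\lambda|=\sum(p_i+q_i+1)$.
\end{proof}

\subsection{Cauchy identity}
Let $(T,T')$ be integrable. Using the off-diagonal blocks of $D_k^{-1}$, put
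\[
\Sigma_k(u,v)=\Lambda_k(u)\,(D_k^{-1})_{12}\,\Lambda'_k(v)^{-1},\qquad
\Sigma'_k(u,v)=\Lambda'_k(v)\,(D_k^{-1})_{21}\,\Lambda_k(u)^{-1}.
\]

\begin{lemma}[Geometric progression]\label{lem:tele}
We have $F_k(u)G'_k(v)=\Sigma_{k-1}-\Sigma_k$ and $F'_k(v)G_k(u)=\Sigma'_{k-1}-\Sigma'_k$.
\end{lemma}
\begin{proof}
Let $W=D_{k-1}^{-1}$. Multiply \eqref{eq:YB} by $W$ on the left and by $D_k^{-1}$ on the right. The $(1,2)$ block gives
\[
L_k(u)(D_k^{-1})_{12}=W_{12}-\frac{W_{11}e_kc'_k}{u-d_k}.
\]
By \eqref{eq:null} we have $e_k=(v-d'_k)W_{11}e_k+(u-d_k)W_{12}e'_k$. Eliminating $W_{11}e_k$, we obtain
\[
L_k(u)(D_k^{-1})_{12}=W_{12}L'_k(v)-\frac{e_kc'_k}{(u-d_k)(v-d'_k)}.
\]
Multiplication by $\Lambda_{k-1}(u)$ on the left and by $\Lambda'_k(v)^{-1}$ on the right gives the first identity. The relations \eqref{eq:Y} are symmetric under exchanging $(T,u)$ with $(T',v)$, which gives the second.
\end{proof}

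\begin{theorem}[Cauchy identity]\label{thm:cauchy}
Let $(T,T')$ be an integrable pair with polynomial $P$. Let the numbers $x_i,y_i$ be distinct and different from all $d_k,\widehat d_k$. Let the numbers $z_j,w_j$ be distinct and different from all $d'_k,\widehat d'_k$. Suppose that, for all $i,j$, we have $P(x_i,z_j)P(y_i,w_j)\ne0$ and
\[
\Sigma_k(x_i,z_j)\to0,\qquad \Sigma'_{-k}(y_i,w_j)\to0\qquad(k\to+\infty).
\]
Then
\[
\sum_\lambda s_{\lambda;T}(x/y)\,\widehat s_{\lambda;T'}(z/w)=\prod_{i,j}\frac{P(y_i,z_j)P(x_i,w_j)}{P(x_i,z_j)P(y_i,w_j)}.
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:hook} and Lemmas~\ref{lem:sum} and~\ref{lem:tele}, the sum equals $\det Q/\det A'$, where $Q=A'-\Sigma'_0A^{-1}\Sigma_0$ is the Schur complement. This is a rational function of the variables, so we may compute it at a generic point.

Put $U(v)=N+C_0(v-M)^{-1}B_0$. Then $P(u,v)=\det(v-M)\det(u-U(v))$, and
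\[
\Sigma_0(u,v)=(v-M)^{-1}B_0(u-U(v))^{-1},\qquad \Sigma'_0(u,v)=(u-U(v))^{-1}C_0(v-M)^{-1}.
\]
For single variables $x,y,z,w$, the resolvent identity for $M$ gives
\[
\Sigma'_0(y,w)\Sigma_0(x,z)=(U(w)-y)^{-1}\,\frac{U(w)-U(z)}{w-z}\,(x-U(z))^{-1}.
\]
Apply \eqref{eq:border}, with $\alpha$ the left multiplication by $U(w_i)$ and $\beta$ the right multiplication by $U(z_j)$, to the matrix $U(w_i)-U(z_j)=(\alpha-\beta)1_s$. We find that the $(i,j)$ block of $Q$ is
\[
Q_{ij}=\frac{\phi(U(w_i))^{-1}\,\phi(U(z_j))}{w_i-z_j}.
\]
Therefore
\[
\frac{\det Q}{\det A'}=\prod_j\frac{\det\phi(U(z_j))}{\det\phi(U(w_j))}.
\]
It remains to note that $\det\phi(U(v))=\prod_iP(y_i,v)/P(x_i,v)$.
\end{proof}

Without the convergence hypothesis, Lemma~\ref{lem:sum} still evaluates the sum over every rectangle as one determinant, whose size does not depend on the rectangle.

\section{Schur functions on a Riemann surface}\label{sec:surface}

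\subsection{Definition and degenerations}
Fix $X$ as in Section~\ref{sec:prelimtheta}, two sequences of points $(a_k)_{k\in\Z}$, $(b_k)_{k\in\Z}$, and $t\in\C^g$. Define $t_k$ and $\pi_k$ for $k\in\Z$ by
\[
t_0=t,\quad t_k=t_{k-1}+a_k-b_k,\qquad \pi_0=1,\quad \pi_k(\rho)=\pi_{k-1}(\rho)\frac{E(\rho,a_k)}{E(\rho,b_k)}.
\]
We assume that $\theta(t_k)\ne0$ for all $k$.

Consider $n$ rows labeled by pairs of points $(x_i,y_i)$, and label column $k$ by $(a_k,b_k)$. We attach a vector of $\C^g$ to each face. The face below the last row, between columns $k$ and $k+1$, gets $t_k$, and crossing row $i$ upward adds $x_i-y_i$. A vertex with labels $x,y,a,b$ and southwest face $\tau$ has the weights
\begin{equation}\label{eq:weights}
\begin{aligned}
\sva_1&=E(x,b),&\sva_2&=E(a,y)\frac{\theta(\tau+a-b)}{\theta(\tau+x-y+a-b)},\\
\svb_2&=E(x,a),&\svb_1&=E(y,b)\frac{\theta(\tau)}{\theta(\tau+x-y)},\\
\svc_2&=E(x,y)\,\theta(\tau+x-b),\quad&\svc_1&=\frac{E(a,b)\,\theta(\tau+a-y)}{\theta(\tau+x-y)\,\theta(\tau+x-y+a-b)}.
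\end{aligned}
\end{equation}
The free fermionic condition is (T3) at $t=\tau$, with $(\rho_1,\rho_2)=(x,a)$ and $(\sigma_1,\sigma_2)=(y,b)$.

Let $\Phi$ be the one-path matrix of this strip. We define
\[
s^t_{\lambda/\mu;a,b}(x/y)=s_{\lambda/\mu}[\Phi],\qquad \widehat s^{\,t}_{\lambda;a,b}(z/w)=(-1)^{|\lambda|}s^t_{\lambda';a^\vee,b^\vee}(w/z),
\]
where $a^\vee_k=b_{1-k}$ and $b^\vee_k=a_{1-k}$. We usually omit $a,b$ from the notation.

\begin{example}
In genus zero we may represent points by vectors in $\C^2$ and let $E$ be the determinant of two vectors. Rescaling the vectors does not affect the products $s_\lambda\widehat s_\lambda$. Represent $x,y,a,b,z,w$ by
\[
(x,1),\quad(-y,1),\quad(a,1),\quad(-1,-b),\quad(1,z),\quad(1,-w).
\]
Then $(\sva_1,\sva_2,\svb_1,\svb_2,\svc_1,\svc_2)=(1-bx,\,y+a,\,1+by,\,x-a,\,1-ab,\,x+y)$. These are the weights of \cite{Nap}, and \eqref{eq:theta} becomes \eqref{eq:nap}. The classical, supersymmetric, double, Frobenius--Schur and dual Schur functions are therefore specializations in genus zero.
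\end{example}

By (T1) and (T2), the functions
\[
f^t_k(\rho)=\pi_{k-1}(\rho)\frac{\theta(t_{k-1}+\rho-b_k)}{E(\rho,b_k)},\qquad
g^t_k(\rho)=\frac{E(a_k,b_k)}{\theta(t_{k-1})\theta(t_k)}\,\frac{\theta(t_{k-1}+a_k-\rho)}{\pi_{k-1}(\rho)E(a_k,\rho)}
\]
are meromorphic sections of $\cL_t$ and $\cL_{-t}$. We drop the superscript when it is $t$. Fay's identity at $t_{k-1}$, for the points $(\rho,a_k)$ and $(\sigma,b_k)$, reads
\begin{equation}\label{eq:teletheta}
f_k(\rho)g_k(\sigma)=S_{k-1}(\rho,\sigma)-S_k(\rho,\sigma),\qquad S_k(\rho,\sigma):=\frac{\pi_k(\rho)}{\pi_k(\sigma)}S^{t_k}(\rho,\sigma).
\end{equation}

\begin{proposition}\label{prop:residue}
Let $\delta=\sum(x_i-y_i)$ and $\chi=\prod_iE(\cdot,y_i)/E(\cdot,x_i)$. Then
\begin{equation}\label{eq:Phi}
\Phi_{kk}=\chi(b_k)\frac{\theta(t_{k-1})}{\theta(t_{k-1}+\delta)},\qquad
\Phi_{kl}=-\sum_{\rho\in\{x_1,\dots,x_n\}}\Res_{\rho}\ \chi\,g^{t+\delta}_kf^t_l\quad(k<l).
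\end{equation}
In particular, the functions $s^t_{\lambda/\mu}(x/y)$ are supersymmetric.
\end{proposition}
\begin{proof}
Each entry involves finitely many points, which we may take in general position. For sections $h$ of $\cL_{-t}$ and $f$ of $\cL_t$, let $\langle h,f\rangle$ be the sum of the residues of the differential $hf$ at the points $b_j$.

The product $g_k^{t+\delta}f^t_l$ has no pole at any $b_j$ if $k>l$, and it has poles only at $b_k,\dots,b_l$ if $k<l$. For $k=l$ its residue at $b_k$ is $\theta(t_{k-1})/\theta(t_{k-1}+\delta)$. By the residue theorem, \eqref{eq:Phi} is thus equivalent to
\begin{equation}\label{eq:pairing}
\Phi_{kl}=\langle\chi g_k^{t+\delta},f^t_l\rangle\qquad\text{for all }k,l.
\end{equation}
The same argument with $\chi=1$ gives $\langle g^t_k,f^t_l\rangle=\delta_{kl}$.

For $n=1$ there is only one path. Its weight is $\svb_1/\sva_1$ if $k=l$, which agrees with \eqref{eq:Phi}. If $k<l$, its weight is
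\[
\frac{E(a_k,b_k)\,\theta(t_{k-1}+a_k-y)}{E(x,b_k)\,\theta(t_{k-1}+\delta)\,\theta(t_k+\delta)}\cdot\frac{\pi_{l-1}(x)}{\pi_k(x)}\cdot\frac{E(x,y)\,\theta(t_{l-1}+x-b_l)}{E(x,b_l)}.
\]
This equals $-E(x,y)g^{t+\delta}_k(x)f^t_l(x)$, which again agrees with \eqref{eq:Phi}.

For general $n$, restrict all indices to a window $(m,m']$. Put $W^t_{kj}=(\pi_mg^t_k)(b_j)$ and $V^t_{jl}=\Res_{b_j}(f^t_l/\pi_m)$. The right side of \eqref{eq:pairing} is the matrix $W^{t+\delta}\diag(\chi(b_j))V^t$. Since $W^tV^t=1$, we also have $V^tW^t=1$. So in the product of the $n$ one-row matrices the inner factors cancel, and we get \eqref{eq:pairing}.
\end{proof}

Formula \eqref{eq:Phi} is continuous in all the data as long as the $x_i$ avoid the $a_k,b_k$ and $\theta(t_k+\delta)\ne0$. We use it to define $\Phi$ also when a theta function vanishes at an inner face.

\begin{proposition}[Giambelli formula]\label{prop:hooktheta}
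The functions $s^t_\lambda(x/y)$ and $\widehat s^{\,t}_\lambda(z/w)$ are given by \eqref{eq:hooks} with
\begin{gather*}
F_k=(f_k(x_i)),\quad G_k=(g_k(y_i)),\quad F'_k=(f_k(w_j)),\quad G'_k=(g_k(z_j)),\\
A=(S^t(x_i,y_j)),\qquad A'=(S^t(w_i,z_j)).
\end{gather*}
\end{proposition}
\begin{proof}
Again we take the points in general position. For $k\le0$ let
\[
h_k=\sum_{k\le j\le0}(\Phi_-^{-1})_{kj}\,\chi g_j^{t+\delta}.
\]
By \eqref{eq:pairing}, $\langle h_k,f_l\rangle$ equals $\delta_{kl}$ for $l\le0$ and $H_{kl}$ for $l>0$. The section $h_k$ of $\cL_{-t}$ vanishes at the $y_i$. Its poles are simple and lie among $x_1,\dots,x_n,b_k,\dots,b_0$. For $j\le0$, the section $g_j$ has a pole at $b_j$, and its other poles lie among $b_{j+1},\dots,b_0$. Since $H^0(\cL_{-t})=0$, matching poles gives
\[
h_k=\sum_{k\le j\le0}\beta_jg_j+\sum_i\eta_iS^t(x_i,\cdot).
\]

For $l\le0$ the section $f_l$ has no pole at any $b_j$, so $\langle S^t(x,\cdot),f_l\rangle=0$. For $l>0$ all its poles are at the $b_j$, so $\langle S^t(x,\cdot),f_l\rangle=f_l(x)$ by the residue theorem. Hence $\beta_j=\delta_{jk}$ and $H_{kl}=\sum_i\eta_if_l(x_i)$. Vanishing at the $y_i$ gives $\eta=-G_kA^{-1}$, and \eqref{eq:giambelli} gives the first formula.

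Passing to $a^\vee,b^\vee$ replaces $t_k,\pi_k,f_k,g_k$ by $t_{-k},\pi_{-k},f_{1-k},-g_{1-k}$. The second formula follows as in Proposition~\ref{prop:hook}.
\end{proof}

It follows that $s^t_\lambda(x/y)$ does not depend on the lifts of $x_i,y_i$, so it is a meromorphic function on $X^n\times X^n$. It vanishes when $\lambda$ has more than $n$ diagonal boxes. When $\lambda$ has exactly $n$ of them, the determinant splits into three factors, which extends the Berele--Regev factorization.

\subsection{Cauchy identity and corollaries}

\begin{theorem}[Cauchy identity in genus $g$]\label{thm:theta}
Let $x_i,y_i,z_j,w_j$ be distinct points of $X$, different from all $a_k,b_k$. Put $\delta'=\sum(w_j-z_j)$. Suppose that $\theta(t+\delta)\theta(t+\delta')\ne0$ and that, for all $i,j$,
\begin{equation}\label{eq:conv}
S_k(x_i,z_j)\to0,\qquad S_{-k}(w_j,y_i)\to0\qquad(k\to+\infty).
\end{equation}
Then identity \eqref{eq:theta} holds.
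\end{theorem}
\begin{proof}
By Proposition~\ref{prop:hooktheta}, identity \eqref{eq:teletheta} and Lemma~\ref{lem:sum}, the sum is
\[
\frac{\det\mathbf S}{\det S^t(x,y)\,\det S^t(w,z)},\qquad \mathbf S=\begin{pmatrix}S^t(x,y)&S^t(x,z)\\S^t(w,y)&S^t(w,z)\end{pmatrix}.
\]
Evaluate the three determinants by (T3).
\end{proof}

Condition \eqref{eq:conv} does not depend on the lifts of the variables, because changing a lift multiplies all $S_k$ by the same factor. We now verify it in two situations.

\begin{corollary}[Every irreducible curve occurs]\label{cor:every}
Let $P(u,v)$ be irreducible, of degrees $s\ge1$ in $u$ and $r\ge1$ in $v$, with $P(0,0)\ne0$. There are rational supersymmetric functions $s_\lambda$ and $\widehat s_\lambda$, given by the weights \eqref{eq:weights} with $r$ and $s$ rows for each pair of variables, such that \eqref{eq:main} holds for generic values of the variables near $0$.
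\end{corollary}
\begin{proof}
Let $X$ be the compact Riemann surface of the curve $P=0$. The functions $u,v$ have degrees $r,s$ on $X$, and the fibers $u^{-1}(0)$ and $v^{-1}(0)$ are disjoint. Let $a_k$ run periodically through the first fiber and $b_k$ through the second, with periodic lifts and a common period $h$.

Let $\bar t_k$ be the representative of $t_k$ in a bounded fundamental domain of the period lattice. Since $\log|\theta|$ is integrable on this domain, the measures of the sets $\{t:|\theta(\bar t_k)|<e^{-|k|}\}$ are summable. By the Borel--Cantelli lemma we can fix $t$ with $\theta(t_k)\ne0$ for all $k$ and $|\theta(\bar t_k)|\ge e^{-|k|}$ for large $|k|$. As $t_k=O(|k|)$, quasiperiodicity gives
\[
|\theta(t_k+\rho-\sigma)/\theta(t_k)|\le C^{|k|}
\]
for large $|k|$ and for $\rho,\sigma$ in a fixed compact set. Next, $\pi_{k+h}=\pi_k\pi_h$, and $\pi_h$ has zeros at the $a_k$ and poles at the $b_k$. So $|\pi_h(\rho)/\pi_h(\sigma)|<C^{-h}$ when $\rho$ is near the first fiber and $\sigma$ is near the second. This gives \eqref{eq:conv} for such points.

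For complex numbers $x_i,y_i,z_j,w_j$ near $0$, put
\[
s_\lambda(x/y)=s^t_\lambda\bigl(u^{-1}(x)/u^{-1}(y)\bigr),\qquad \widehat s_\lambda(z/w)=\widehat s^{\,t}_\lambda\bigl(v^{-1}(z)/v^{-1}(w)\bigr).
\]
By (T2) we may take $\delta=\delta'=0$. These functions are then rational by Proposition~\ref{prop:hooktheta}, and the theta factor in \eqref{eq:theta} is $1$. Moreover, $\chi$ is a multiple of $\phi(u)$, where $\phi(u)=\prod_i(u-y_i)/(u-x_i)$. So the right side of \eqref{eq:theta} is the product of $\phi(u)$ over the fibers $v^{-1}(z_j)$, divided by the product over the fibers $v^{-1}(w_j)$. The product over a generic fiber $v^{-1}(z)$ is $\prod_iP(y_i,z)/P(x_i,z)$.
\end{proof}

An \emph{M-curve} is a surface with an antiholomorphic involution that fixes $g+1$ circles. Choose one circle, a connected lift of it, and a coordinate that is real on this lift. For a suitable homology basis, $\theta$ is positive on $\R^g$, and for $\rho,\sigma$ on the lift both the Abel image of $\rho-\sigma$ and $E(\rho,\sigma)$ are real; see \cite[Chapter VI]{Fay} and \cite[Section 2]{BCT}. Let $I$ be an interval of the lift that projects injectively to $X$. Then $E(\rho,\sigma)>0$ for $\rho>\sigma$ in $I$.

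\begin{corollary}[Schur measures]\label{cor:measure}
Let $X$ be an M-curve and $t\in\R^g$. Let all $a_k$ and all $b_k$ lie in closed intervals $I_a,I_b\subset I$. Take distinct variables in $I$ with
\[
\{z_j\}<I_b<\{w_j\}<\{y_i\}<I_a<\{x_i\}.
\]
Then \eqref{eq:theta} holds and all its terms are nonnegative. Under the resulting probability measure on partitions, the set $\{p_i+1\}\cup\{-q_j\}$ is a determinantal point process with kernel
\[
K(k,l)=\mathbf g_k\,\mathbf S^{-1}\,\mathbf f_l.
\]
Here $\mathbf f_k,\mathbf g_k$ are the vectors \eqref{eq:fgbold} for the data of Proposition~\ref{prop:hooktheta}.
\end{corollary}
\begin{proof}
All weights \eqref{eq:weights} are positive when $b<y<a<x$, so $s^t_\lambda\ge0$. For the dual functions, $(x,y,a,b)$ is replaced by $(w,z,b,a)$. After division by $\sva_1$, the negative weights are $\sva_2,\svb_2,\svc_2$, that is, those with an occupied left edge. Every state has $|\lambda|$ occupied horizontal edges, so $\widehat s^{\,t}_\lambda\ge0$.

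For any points $b<y<a<x$ of $I$ and any real $\tau$ we have $\svb_1\svb_2<\svc_1\svc_2$. Take logarithms and average over $\tau\in\R^g/\Z^g$. The theta functions cancel, and we get
\[
0<\frac{E(x,a)E(y,b)}{E(x,y)E(a,b)}<1.
\]
Apply this to the quadruples $z_j<b_k<a_k<x_i$ and $b_k<w_j<y_i<a_k$. By compactness, $\pi_k(x_i)/\pi_k(z_j)$ and $\pi_{-k}(w_j)/\pi_{-k}(y_i)$ decay geometrically as $k\to+\infty$. Since $\theta$ is bounded above and away from zero on $\R^g$, condition \eqref{eq:conv} holds.

By the proof of Lemma~\ref{lem:sum}, the measure conditioned on $\lambda\subseteq(l^m)$ has weights proportional to the principal minors of $\mathsf L$. Such a measure is determinantal with kernel $\mathsf L(1+\mathsf L)^{-1}$, as in \cite{BOO}. The entries of this kernel are
\[
\mathbf g_k\Bigl(\diag(A,A')+\sum_{-m<j\le l}\mathbf f_j\mathbf g_j\Bigr)^{-1}\mathbf f_{k'}.
\]
As $l,m\to\infty$, the middle matrix tends to $\mathbf S$, which is invertible by (T3).
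\end{proof}

\subsection{Smooth spectral curves}
By \eqref{eq:pairing}, strips with the weights \eqref{eq:weights} and $\delta=0$ commute with each other. We finish with the converse.

\begin{theorem}[Theta weights are forced]\label{thm:smooth}
Let $(T,T')$ be an integrable pair of widths $r,s$ whose spectral curve $X$ is smooth. There are $t\in\C^g$, with $\theta(t_k)\ne0$ for all $k$, and nonzero numbers $\gamma_k$ with the following property. Up to a scalar factor, $(\gamma_k^{-1}T_{kl}\gamma_l)$ is the matrix \eqref{eq:Phi} in which $x_1,\dots,x_r$ are the poles and $y_1,\dots,y_r$ the zeros of $u$ on $X$, lifted so that $\delta=0$. The same holds for $T'$ and $v$, with the same $t$ and $\gamma_k$.
\end{theorem}
\begin{proof}
The curve $X$ is connected, of genus $(r-1)(s-1)$. The rows of $D_k$ define an exact sequence on $\PP^1\times\PP^1$,
\[
0\to\cO(-1,-1)^{r+s}\to\cO(-1,0)^r\oplus\cO(0,-1)^s\to\cF_k\to0.
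\]
The determinant of the first map is the equation of the smooth curve $X$, so $\cF_k$ is a line bundle on $X$. The first two terms have no cohomology. Hence $\cF_k$ has none, and its degree is $g-1$.

Let $\zeta_k=\binom{\xi_k}{\xi'_k}$ be the column formed by the images of the standard generators over $\C^2$, so that $D_k\zeta_k=0$. Let $\Pi,\Pi'$ be the polar divisors of $u,v$. The sheaf $\cF_k$ is generated by $\cO(-\Pi)\xi_k$ and $\cO(-\Pi')\xi'_k$. Twisting the sequence by $\cO(1,0)$ shows that the entries of $\xi_k$ form a basis of $H^0(\cF_k(\Pi))$.

Over the function field of $X$, the kernel of each $D_k$ is a line. By \eqref{eq:YB}, the invertible matrix $1+\be_k(c_k,0)/(u-d_k)$ maps the kernel of $D_k$ onto that of $D_{k-1}$. So we can identify the meromorphic sections of all the $\cF_k$ in such a way that
\begin{equation}\label{eq:psi}
\zeta_{k-1}=\zeta_k+\be_k\psi_k,\qquad \psi_k:=\frac{c_k\xi_k}{u-d_k}\ne0.
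\end{equation}
From \eqref{eq:null} and \eqref{eq:psi} we obtain
\[
\psi_k=\frac{c_k\xi_k}{u-d_k}=\frac{c'_k\xi'_k}{v-d'_k}=\frac{c_k\xi_{k-1}}{u-\widehat d_k}=\frac{c'_k\xi'_{k-1}}{v-\widehat d'_k}.
\]
The first two expressions show that $\psi_k$ is a regular section of $\cF_k$ away from $b_k$. At $b_k$, one of $u-d_k$ and $v-d'_k$ is a local coordinate, so the pole is at most simple. It is a pole, because $H^0(\cF_k)=0$. Thus $\cF_k+\cO\psi_k=\cF_k(b_k)$. In the same way, the last two expressions give $\cF_{k-1}+\cO\psi_k=\cF_{k-1}(a_k)$. By \eqref{eq:psi} these two sheaves coincide:
\[
\cF_k(b_k)=\cF_{k-1}(a_k).
\]
Moreover $a_k\ne b_k$. Otherwise $\cF_k=\cF_{k-1}$, and $e_k\psi_k=\xi_{k-1}-\xi_k$ would have no pole at $b_k$.

Write $\cF_0=\cL_{-t}$. By (T2), multiplication by $\pi_k$ identifies $\cF_k$ with $\cL_{-t_k}$, so $\theta(t_k)\ne0$. Both $\psi_k$ and $g_k$ are nonzero elements of the one-dimensional space $H^0(\cF_{k-1}(a_k))$. Hence $\psi_k=\gamma_kg_k$ with $\gamma_k\ne0$.

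By \eqref{eq:psi}, $u\psi_k-c_k\xi_{l-1}$ is a linear combination of the $\psi_j$, and the differentials $\psi_jf_l$ are regular on $\Pi$. Outside $\Pi$, the entries of $\xi_{l-1}f_l$ can have a pole only at $b_l$, and those of $\xi_lf_l$ only at $a_l$. Therefore
\[
-\sum_{\rho\in\Pi}\Res_\rho\ u\psi_kf_l=\Res_{b_l}\ c_k\xi_{l-1}f_l=c_ke_l\Res_{b_l}\ \psi_lf_l=c_ke_l\gamma_l.
\]
So for $k<l$ we have $\gamma_k^{-1}T_{kl}\gamma_l=-\sum_{\rho\in\Pi}\Res_\rho ug_kf_l$, while $T_{kk}=u(b_k)$. By (T2), $u$ is a multiple of $\chi$, and these formulas are \eqref{eq:Phi}. The computation for $T'$ is the same, with $v,\xi',\Pi'$ in place of $u,\xi,\Pi$.
\end{proof}

For $r=s=1$, an irreducible spectral curve is smooth and rational. So, up to scalars and diagonal conjugation, the rows of \cite{Nap} give all nondegenerate commuting pairs of single rows with an irreducible curve. Positive genus first appears for $r=s=2$.

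\begin{thebibliography}{ABPW}

\bibitem[ABPW]{ABPW} A. Aggarwal, A. Borodin, L. Petrov, M. Wheeler, \emph{Free fermion six vertex model: symmetric functions and random domino tilings}, Selecta Math. 29 (2023), no. 36.

\bibitem[BR]{BR87} A. Berele, A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987).

\bibitem[BBG]{BBG} T. Berggren, A. Borodin, T. George, \emph{Dimer models on astroidal zig-zag graphs}, arXiv:2605.03896.

\bibitem[BG]{BG} M. Bertola, M. Gekhtman, \emph{Effective inverse spectral problem for rational Lax matrices and applications}, arXiv:0705.0120.

\bibitem[BOO]{BOO} A. Borodin, A. Okounkov, G. Olshanski, \emph{Asymptotics of Plancherel measures for symmetric groups}, J. Amer. Math. Soc. 13 (2000).

\bibitem[BCT]{BCT} C. Boutillier, D. Cimasoni, B. de Tili\`ere, \emph{Minimal bipartite dimers and higher genus Harnack curves}, arXiv:2112.12622.

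\bibitem[BT]{BT} C. Boutillier, B. de Tili\`ere, \emph{Fock's dimer model on the Aztec diamond}, arXiv:2405.20284.

\bibitem[BHS]{BHS} D. Bump, A. Hardt, T. Scrimshaw, \emph{Factorial Fock free fermions}, arXiv:2410.06582.

\bibitem[Fay]{Fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[Fo]{Fock} V. Fock, \emph{Inverse spectral problem for GK integrable system}, arXiv:1503.00289.

\bibitem[KO]{KO} R. Kenyon, A. Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. 131 (2006).

\bibitem[Ko]{Kor} I. Korepanov, \emph{Algebraic integrable dynamical systems, $2+1$-dimensional models in wholly discrete space-time, and inhomogeneous models in $2$-dimensional statistical physics}, arXiv:solv-int/9506003.

\bibitem[Kr]{Kr78} I. Krichever, \emph{Algebraic curves and non-linear difference equations}, Russian Math. Surveys 33 (1978).

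\bibitem[KN]{KN} I. Krichever, S. Novikov, \emph{Algebras of Virasoro type, Riemann surfaces and structures of the theory of solitons}, Funct. Anal. Appl. 21 (1987).

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MJ]{MJ} E. Moens, J. Van der Jeugt, \emph{A determinantal formula for supersymmetric Schur polynomials}, J. Algebraic Combin. 17 (2003).

\bibitem[vMM]{vMM} P. van Moerbeke, D. Mumford, \emph{The spectrum of difference operators and algebraic curves}, Acta Math. 143 (1979).

\bibitem[Mol]{Mol09} A. Molev, \emph{Comultiplication rules for the double Schur functions and Cauchy identities}, Electron. J. Combin. 16 (2009).

\bibitem[Mum]{Mum} D. Mumford, \emph{Tata lectures on theta II}, Birkh\"auser, 1984.

\bibitem[Nap]{Nap} S. Naprienko, \emph{Free fermionic Schur functions}, Adv. Math. 436 (2024).

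\bibitem[Ok]{Ok01} A. Okounkov, \emph{Infinite wedge and random partitions}, Selecta Math. 7 (2001).

\bibitem[Spi]{Spi} V. Spiridonov, \emph{A multiparameter summation formula for Riemann theta functions}, arXiv:math/0408366.

\bibitem[Tau]{Tau} \emph{Tau functions in the dimer model}, arXiv:2612.18992.

\bibitem[Vin]{Vin} V. Vinnikov, \emph{Commuting operators and function theory on a Riemann surface}, in Holomorphic spaces, MSRI Publ. 33, 1998.

\end{thebibliography}

\end{document}
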